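# Two-Variable Logics on Regular Data Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the languages of deterministic register automata that are definable in two-variable first-order logic over data words, and we show that this property is decidable. More precisely, definability with order and data equality is equivalent to the identity of the pseudovariety **DA**, and also to definability in $\Delta_2$. This extends a theorem of Thérien and Wilke to infinite alphabets. Our characterization can be phrased in terms of the duality between orbit-finite quotients and boolean algebras of data languages that underlies the variety theory of Urbat and Milius. In addition, we treat two-variable logic with the successor relation. Here the classical identity no longer suffices, and we identify the missing condition.

## 1 Introduction

A recurring task in algebraic language theory is to decide whether a given regular language can be defined in a given logic. The usual solution translates the logic into identities that can be checked on the minimal automaton. For first-order logic with two variables this was achieved by Thérien and Wilke [15]. A regular language is definable in $\mathrm{FO}^2[<]$ precisely when its syntactic monoid satisfies $(xy)^\omega x(xy)^\omega=(xy)^\omega$, the identity of **DA**. By a theorem of Pin and Weil [11], these are also the languages of $\Delta_2[<]$. If the successor relation is added, both logics correspond to the local version **LDA** of this identity [15, 1].

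This paper treats the same question for *data words*, whose positions carry values from an infinite set that are compared by an equality predicate $\sim$. Two-variable logic has a special role here: satisfiability of $\mathrm{FO}^2[<,+1,\sim]$ is decidable, whereas three variables make it undecidable [5]. The standard machines for data words are register automata [9]. The deterministic ones are equivalent to orbit-finite nominal automata [6], and their languages are called *regular*.

Benedikt, Ley, and Puppis [2] posed the problem of deciding whether such a language is definable in a given logic. They solved it for first-order logic with local data comparisons, and proved undecidability for several other variants of register automata. For the smaller class of languages recognized by orbit-finite monoids, first-order definability was characterized by Bojańczyk [4] and by Colcombet, Ley, and Puppis [7]. To our knowledge, no effective characterization of a two-variable logic was available, even for this smaller class.

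We settle the problem for all regular data languages. Write $+\omega$ for the family of predicates $y=x+k$.

**Nominal Thérien–Wilke Theorem.** *A regular data language is definable in $\mathrm{FO}^2[<,\sim]$ iff it is definable in $\Delta_2[<,\sim]$ iff its minimal automaton satisfies **DA**. The same holds for $\mathrm{FO}^2[<,+\omega,\sim]$, $\Delta_2[<,+1,\sim]$, and **LDA**. These properties are decidable.*

The last step of our proof can be phrased in terms of the variety theory of Urbat and Milius [16], which rests on Petrişan's nominal Stone duality [10] and was developed topologically in [3]. Its key idea is to turn an inclusion between boolean algebras of finitely supported languages into a factorization between orbit-finite quotients of $\Sigma^*$. We factorize the minimal automaton through the quotient that sends a word to its *skeleton*, a bounded record of first and last occurrences:

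$$\boxed{\text{identities}}\ \xrightarrow{\ \text{absorption}\ }\ \boxed{\text{factorization through skeletons}}\ \xrightarrow{\ \text{duality}\ }\ \boxed{\text{definability}}$$

Skeletons adapt the decompositions of [15] and the turtle programs and rankers of [13, 17]. The use of windows follows Straubing's delay technique [14]. Two difficulties are new. The classical induction on the alphabet is not available, and an automaton may store an atom that the skeleton does not mention. We show that such a hidden atom would allow some word to swap two states.

Our second result concerns the logic of [5] itself. It lies strictly between the two levels above, and its characterization needs a condition that cannot be observed on any finite set of data values.

**Successor Theorem.** *A regular data language is definable in $\mathrm{FO}^2[<,+1,\sim]$ iff its minimal automaton satisfies **LDA** and the recolouring condition. This property is decidable.*

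Proofs that are sketched or omitted in the main text are given in full in the appendix.

## 2 Nominal Sets and Data Languages

We use the standard notions of nominal sets [12] over a countably infinite set $\mathbb A$ of atoms. For finite $S\subseteq\mathbb A$, let $\mathrm{Perm}_S$ be the group of finite permutations fixing $S$ pointwise. Two elements are *$S$-conjugate* if they lie in the same $\mathrm{Perm}_S$-orbit, or *$S$-orbit*. An element $x$ *avoids* $T\subseteq \mathbb A$ if $\operatorname{supp}(x)\cap T=\emptyset$. We need the following facts.

1. Intersections of finite supports are supports, and equivariant maps do not enlarge supports.
2. Orbit-finite sets are closed under finite products. In an orbit-finite set, the number of $S$-orbits and the number of elements supported by $S$ are finite and depend only on $|S|$.
3. *Duality* [10, 16]. An equivariant surjection $e\colon\Sigma^*\to Y$ onto an orbit-finite set determines the boolean algebra $\mathcal V(e)$ of all languages $e^{-1}[F]$ with $F\subseteq Y$ finitely supported. A second such surjection $e'$ factorizes through $e$ iff $\mathcal V(e')\subseteq\mathcal V(e)$. The equivariant members of $\mathcal V(e)$ are the finite unions of languages $e^{-1}[O]$ with $O$ an orbit.

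Fix the alphabet $\Sigma=\Lambda\times\mathbb A$, where $\Lambda$ is a finite set of labels. An *automaton* $A$ has an orbit-finite set $Q$ of states, an equivariant transition map $(q,a)\mapsto q\cdot a$, and an initial state $q_0$ with empty support. Put $e_A(w)=q_0\cdot w$. A language is *regular* if it equals $e_A^{-1}[F]$ for some automaton $A$ and some equivariant $F\subseteq Q$.

Every regular language $L$ has a computable minimal automaton $A_L$, in which all states are reachable and distinct states are distinguished by some word. Emptiness is decidable even for nondeterministic orbit-finite automata [6].

**Definition 2.1.** Formulas quantify over the positions of a word and may test their labels. They may also use the binary predicates listed in brackets, where $x\sim y$ states that $x$ and $y$ carry the same atom. The logic $\mathrm{FO}^2$ has only two variables. A language is in $\Sigma_2$ if it is defined by an $\exists^*\forall^*$-sentence, and in $\Delta_2$ if both it and its complement are in $\Sigma_2$.

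For a word $u$, all states $q\cdot u^i$ are supported by $\operatorname{supp}(q)\cup\operatorname{supp}(u)$. Their number is therefore bounded independently of $q$. Hence some positive power $u^\omega$ acts idempotently on $Q$.

**Definition 2.2.** An automaton *satisfies* **DA** if $(xy)^\omega x(xy)^\omega$ and $(xy)^\omega$ act in the same way on $Q$ for all words $x,y$. It *satisfies* **LDA** if this holds for all $x,y\in e\Sigma^*e$, whenever $e=w^\omega$ for a nonempty word $w$.

**Lemma 2.3.** *Let $L$ be regular. If $L$ is definable in $\mathrm{FO}^2[<,\sim]$ or $\Delta_2[<,\sim]$, then $A_L$ satisfies **DA**. If $L$ is definable in $\mathrm{FO}^2[<,+\omega,\sim]$ or $\Delta_2[<,+1,\sim]$, then $A_L$ satisfies **LDA**.*

*Proof.* Over a finite alphabet, the minimal automaton of a language in $\mathrm{FO}^2[<]$ or $\Delta_2[<]$ satisfies **DA**, and that of a language in $\mathrm{FO}^2[<,+1]$ or $\Delta_2[<,+1]$ satisfies **LDA** [11, 15]. The predicates $+k$ add nothing there: as in [8], one distinguishes cases on the distance between the two variables and iterates the successor.

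Now take an instance of the identity and words $\alpha,\beta$, and let $B$ be the finite set of atoms they contain. Over $\Lambda\times B$, the predicate $\sim$ is a boolean combination of letter tests. So the two sides of the instance, placed between $\alpha$ and $\beta$, agree on membership in $L$. The claim follows by minimality. ∎

**Remark 2.4.** The converse needs regularity. The language of words with an even number of distinct atoms satisfies the identity of **DA**, because membership depends only on the set of letters. It is not first-order definable, because on words without repeated atoms it expresses even length.

## 3 Absorption in Nominal Automata

In this section we show that the identities make an automaton insensitive to a factor whose letters recur often enough on both sides.

### 3.1 Windows and Components

Fix an automaton $A$ and a number $d\ge0$. The *window graph* has vertices $\Sigma^d$ and edges $E=\Sigma^{d+1}$. An edge leads from its prefix of length $d$ to its suffix of length $d$. A path $x$ spells a word $[x]$, and every word of length at least $d$ is spelled by a unique path. For $d=0$, paths are just words.

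For $c\in\{1,2\}$ put $X_c=Q^c\times\Sigma^d$. The state $(\bar q,v)$ *lies over* the vertex $v$. An edge from $v$ to $v'$ with first letter $a$ sends it to $(\bar q\cdot a,v')$. We identify $X_2$ with the set of pairs of states of $X_1$ over a common vertex.

**Definition 3.1.** Let $\Gamma\subseteq E$. A *$\Gamma$-path* is a path with all edges in $\Gamma$. A *$\Gamma$-component* of $X_c$ is a class of mutual reachability by $\Gamma$-paths. For such a component $C$, let $E(C)$ be the set of edges in $\Gamma$ that lead from some state of $C$ into $C$, and put $P(C)=\bigcap_{s\in C}\operatorname{supp}(s)$.

**Lemma 3.2.** *Let $\Gamma$ be supported by a finite set $J$.*

1. *The number of $\Gamma$-components visited along a $\Gamma$-path is at most the number of $J$-orbits of $X_c$.*
2. *Every $\Gamma$-component $C$, and the set $E(C)$, is supported by $J\cup P(C)$.*
3. *Let $T$ be finite and disjoint from $J$. If a $\Gamma$-path leads from $s$ to $s'$ and both states avoid $T$, then so does some $\Gamma$-path that avoids $T$.*

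*Proof.* (1) Suppose $s\cdot x=\pi s$ with $\pi\in\mathrm{Perm}_J$ of order $m$. Then $x(\pi x)\cdots(\pi^{m-1}x)$ leads from $s$ back to $s$. So $J$-conjugate states of a run lie in the same component. (2) Each set $J\cup\operatorname{supp}(s)$ with $s\in C$ supports $C$ and $E(C)$. Intersect these sets. (3) Swap $T$ with fresh atoms. ∎

We use the identities through the following condition.

> **(D)** If $x,y$ are closed paths at the vertex of $s\in X_1$ and $s\cdot xy=s$, then $s\cdot x(xy)^\omega=s$.

It passes to $X_2$ componentwise. For $d=0$ it follows immediately from **DA**. Let $d_A$ be the number of orbits of $Q^5$.

**Lemma 3.3 (Delay).** *If $A$ satisfies **LDA**, then (D) holds for $d=d_A$.*

**Lemma 3.4.** *Assume (D), and let $C$ be a $\Gamma$-component of $X_c$.*

1. *If $s\in C$ and $z\in E(C)$ starts at the vertex of $s$, then $s\cdot z\in C$.*
2. *Any two states of $C$ over the same vertex are merged by some $\Gamma$-path.*
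3. *No path swaps two distinct states.*

*Proof.* (1) Choose $t\in C$ with $t\cdot z\in C$. Choose a $\Gamma$-path $x$ from $t$ to $s$ that begins with $z$, and a $\Gamma$-path $y$ from $s$ to $t$. By (D) we have $s\cdot(xy)^\omega=t$, and this path begins with $z$. (2) If $s\cdot x=s'$ and $s'\cdot y=s$, then $(xy)^\omega$ sends both states to $s$. (3) Take $y=x$ in the argument for (2). ∎

The next result rules out hidden atoms. It is the main point where the infinite alphabet matters.

**Proposition 3.5.** *Assume (D). Let $\Gamma$ and the $\Gamma$-component $C\subseteq X_1$ be supported by $J$, and let $T$ be finite and disjoint from $J$. Then any two states of $C$ over a common vertex that avoids $T$ are merged by a $\Gamma$-path that avoids $T$.*

*Proof sketch.* Otherwise some atoms can only be erased from a state by reading them again. Take three disjoint copies of these atoms and the three corresponding states. One can move any of these states to another while the third is restored to its original value. Three such moves swap two states. ∎

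### 3.2 The Absorption Theorem

**Definition 3.6.** Two edges have the same *exact $S$-type* if they are $S$-conjugate. They have the same *coarse $S$-type* if they have the same labels, the same equalities between adjacent positions, and the same atoms of $S$ at the same positions.

We work in one of three *settings*, and write $\equiv_S$ for equality of $S$-types in the chosen one.

| Setting | Windows | Types | Logic |
|---|---|---|---|
| I | $d=0$ | exact | $\mathrm{FO}^2[<,\sim]$ |
| II | $d=d_A$ | exact | $\mathrm{FO}^2[<,+\omega,\sim]$ |
| III | $d=d_A$ | coarse | $\mathrm{FO}^2[<,+1,\sim]$ |

In each setting, $S$-conjugate edges are $\equiv_S$-equivalent, and enlarging $S$ refines $\equiv_S$. Moreover, $z\equiv_S z'$ implies $z\equiv_{S\cup T}z'$ if both edges avoid $T$. We need one further condition.

> **(R)** Let $J$ be finite, let $\Gamma$ be a union of $\equiv_J$-classes, and let $C$ be a $\Gamma$-component of $X_1$ or $X_2$ that is supported by $J$. Then $E(C)$ is a union of $\equiv_J$-classes.

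For exact types, (R) always holds. In setting III we call it the *recolouring condition*.

Let $\kappa$ bound the size of supports in $X_2$. Let $N_2$ be the number of orbits of $X_2$, and $N_1$ the number of $J$-orbits of $X_1$ for $|J|=\kappa$. Put
$$n=N_2(\kappa+1)(N_1+2).$$

**Theorem 3.7 (Absorption Theorem).** *Assume (D) and (R). Let $x,y$ be paths with the same endpoints, and for $0\le j\le n$ consider paths*
$$W^x_j=l_j\cdots l_{n-1}\,x\,r_{n-1}\cdots r_j,\qquad W^y_j=l_j\cdots l_{n-1}\,y\,r_{n-1}\cdots r_j .$$
*Let $s_0\in X_1$ lie over the first vertex of $l_0$, and put $s_{j+1}=s_j\cdot l_j$. Suppose that there are finite sets $S_0\subseteq\dots\subseteq S_n$ such that, for all $j<n$:*

- *(a) $S_j$ supports $s_j$;*
- *(b) every edge of $W^x_{j+1}$ or $W^y_{j+1}$ is $\equiv_{S_j}$-equivalent to an edge of $l_j$, and also to an edge of $r_j$ that is supported by $S_{j+1}$.*

*Then $s_0\cdot W_0^x=s_0\cdot W_0^y$.*

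*Proof sketch.* If the two runs stay apart, then their pair remains in one component $D$ of $X_2$ for many consecutive $r_j$. The edges of $D$ determine a set $\Gamma$ of bounded support. Since the same types occur in the $l_j$, both runs lie in a single $\Gamma$-component. Proposition 3.5 then merges them without leaving $D$, which is impossible. ∎

## 4 Duality and the Nominal Thérien–Wilke Theorem

### 4.1 Skeletons

**Definition 4.1.** Fix a setting, and view a word $u$ of length greater than $d$ as a path. The following procedure maintains a set $S$ of atoms, initially empty. A *call* of depth $m>0$ on an interval of the path performs three steps.

1. Mark the first and the last occurrence, within the interval, of every $\equiv_S$-class occurring there.
2. Add the atoms of the marked edges to $S$.
3. From left to right, make a call of depth $m-1$ on each (possibly empty) interval between two consecutive marks of this call.

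A call of depth $0$ does nothing and is called a *leaf*. The *skeleton* $\mathrm{sk}_m(u)$ is the tree of calls started by a call of depth $m\geq1$ on the whole path, with each call labelled by the list of edges it marks. A word of length at most $d$ is its own skeleton.

The number of $\equiv_S$-classes is bounded in terms of $|S|$, so skeletons of depth $m$ have bounded size. Thus $\mathrm{sk}_m$ is an equivariant surjection onto an orbit-finite set. The boolean algebra dual to it has the following properties.

**Lemma 4.2.** *Let $O$ be an orbit of skeletons, and put $K=\mathrm{sk}_m^{-1}[O]$.*

1. *$K$ is definable in the two-variable logic of the setting.*
2. *$K$ is definable in $\Sigma_2[<,+1,\sim]$, and in setting I in $\Sigma_2[<,\sim]$.*
3. *One can compute nondeterministic orbit-finite automata for the finitely many languages $K$.*

**Theorem 4.3 (Skeleton Theorem).** *If $A$ satisfies (D) and (R), then $e_A$ factorizes through $\mathrm{sk}_{n+1}$. Dually, every language accepted by $A$ lies in $\mathcal V(\mathrm{sk}_{n+1})$.*

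*Proof sketch.* Given two words with the same skeleton, replace their leaves from left to right by common paths. Every replacement is an instance of the Absorption Theorem. ∎

### 4.2 Definable Languages

**Theorem 4.4 (Nominal Thérien–Wilke Theorem).** *Let $L$ be a regular data language.*

1. *$L$ is definable in $\mathrm{FO}^2[<,\sim]$ iff it is definable in $\Delta_2[<,\sim]$ iff $A_L$ satisfies **DA**.*
2. *$L$ is definable in $\mathrm{FO}^2[<,+\omega,\sim]$ iff it is definable in $\Delta_2[<,+1,\sim]$ iff $A_L$ satisfies **LDA**.*

*Both properties are decidable.*

*Proof.* Use setting I for (1) and setting II for (2). Definability implies the identity by Lemma 2.3. The identity implies (D), by Lemma 3.3 in the second case, and (R) is automatic. Hence $L\in\mathcal V(\mathrm{sk}_{n+1})$ by Theorem 4.3. This in turn means that $L$ and its complement are finite unions of the languages $K$ of Lemma 4.2, which gives definability in both logics.

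So all conditions are equivalent to $L\in\mathcal V(\mathrm{sk}_{n+1})$, and $d$ and $n$ are computable from $A_L$. This membership holds iff, for every $K$, one of $K\cap L$ and $K\setminus L$ is empty. That is decidable by Lemma 4.2(3). ∎

**Example 4.5.** The language "the first atom occurs again" is not recognized by any orbit-finite monoid, but it is regular and satisfies **DA**. The language "two adjacent positions carry the same atom" satisfies **LDA** but not **DA**. Indeed, for distinct atoms $a,b$ it contains $(ab)^ia(ab)^i$ but not $(ab)^i$.

## 5 The Successor Relation

The logic $\mathrm{FO}^2[<,+1,\sim]$ can compare adjacent positions. It can also compare any position with an atom that it has already located. Coarse types record exactly this information, and the following result shows that a regular language cannot profit from anything more.

**Proposition 5.1.** *If a regular language $L$ is definable in $\mathrm{FO}^2[<,+1,\sim]$, then $A_L$ satisfies the recolouring condition.*

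*Proof sketch.* In a word that repeats many renamings of a path, a fixed sentence cannot notice if one run of equal atoms is given a suitable other atom. We make many such unnoticed changes on both sides of a given one. The Absorption Theorem for exact types then shows that the given change does not affect the state. ∎

**Theorem 5.2 (Successor Theorem).** *A regular data language $L$ is definable in $\mathrm{FO}^2[<,+1,\sim]$ iff $A_L$ satisfies **LDA** and the recolouring condition. This property is decidable.*

*Proof.* Work in setting III. The two conditions are necessary by Lemma 2.3 and Proposition 5.1. They imply $L\in\mathcal V(\mathrm{sk}_{n+1})$ by Lemma 3.3 and Theorem 4.3, and this implies definability by Lemma 4.2(1). Decidability follows as in Theorem 4.4. ∎

**Example 5.3.** The recolouring condition cannot be dropped. Let $L$ consist of the words in which two positions at distance two carry the same atom. It satisfies **LDA**, and its restriction to every finite set of atoms is definable in $\mathrm{FO}^2[<,+1]$.

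On a long word with pairwise distinct atoms, the run stays for a long time in one $E$-component $C$ of $X_1$. So $E(C)$ contains an edge $z$ with pairwise distinct atoms that avoids $J=P(C)$. Replacing the third atom of $z$ by the first gives an edge $z'$ of the same coarse $J$-type. But $z'\notin E(C)$, since every run through $z'$ ends up in the accepting sink. Thus (R) fails. In particular, the classical equality $\mathrm{FO}^2[<,+1]=\Delta_2[<,+1]$ does not extend to regular data languages.

## 6 Conclusions and Future Work

We have characterized three two-variable logics within the regular data languages, and obtained a decision procedure for each. In all cases the logic corresponds to one family of orbit-finite quotients, and duality reduces definability to a factorization through one of them.

Several questions remain. Our decision procedure enumerates skeletons and is far from efficient, and we have not determined the complexity of the three problems. It would also be interesting to characterize $\Sigma_2$ itself and the alternation hierarchy inside $\mathrm{FO}^2$. Finally, our arguments use that renamings have finite order and can swap atoms. Linearly ordered data will therefore need other ideas.

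## A Appendix: Omitted Proofs and Details

### Proof of Lemma 3.3

Identify a closed path $x$ at $v$ with the word formed by the first letters of its edges. Then $xv$ begins with $v$, and $(p,v)\cdot x=(p\cdot x,v)$.

Let $p\cdot xy=p$. We may assume that $x$ is nonempty. Write $f=(xy)^\omega=xy'$, where $y'$ is a closed path at $v$, and put $p'=p\cdot xf$. We must show that $p'=p$.

Both $p$ and $p'$ are fixed by $f$. On the tuple $R=(p,\ px,\ pxx,\ p',\ p'x)$ we therefore have the transitions
$$x\colon\ p\mapsto px,\ \ px\mapsto pxx,\ \ p'\mapsto p'x,\qquad\quad y'\colon\ px\mapsto p,\ \ pxx\mapsto p',\ \ p'x\mapsto p'.$$

Two of the $d_A+1$ prefixes of $v$ lead $R$ into the same orbit of $Q^5$. Let $v_1$ be the shorter one. As in Lemma 3.2(1), some nonempty word $w$ fixes $R\cdot v_1$. Put $e=w^\omega$.

Since $xv_1$ and $y'v_1$ begin with $v_1$, we can write $xv_1=v_1\hat x$ and $y'v_1=v_1\hat y$. The words $\bar x=e\hat xe$ and $\bar y=e\hat ye$ perform the six transitions above on the entries of $R\cdot v_1$. Hence $(\bar x\bar y)^\omega$ fixes $p\cdot v_1$, while $(\bar x\bar y)^\omega\bar x(\bar x\bar y)^\omega$ sends it to $p'\cdot v_1$. By **LDA** we get $p\cdot v_1=p'\cdot v_1$.

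The word $f^d$ begins with $v$, and hence with $v_1$. Thus $p=p\cdot f^d=p'\cdot f^d=p'$. ∎

### Proof of Proposition 3.5

Replace $\Gamma$ by $E(C)$, which is also supported by $J$. By Lemma 3.4(1), no $\Gamma$-path leaves $C$.

For any finite $T$ disjoint from $J$, let $\Gamma_T$ consist of the edges of $\Gamma$ that avoid $T$. A *$T$-sink* is a $\Gamma_T$-component $B\subseteq C$ that no $\Gamma_T$-path leaves and whose vertices avoid $T$. We note two facts.

- Every state of $C$ whose vertex avoids $T$ reaches a $T$-sink by a $\Gamma_T$-path. This follows from Lemma 3.2(1).
- If an atom of $T$ lies in the support of one state of a $T$-sink $B$, then it lies in $P(B)$. Indeed, $\Gamma_T$-paths cannot introduce it.

Let $m$ be the maximum of $|P(B)\cap T|$ over all $T$ and all $T$-sinks $B$. We show that $m=0$. Suppose that $m>0$, and fix $T$ and $B$ attaining the maximum.

**(1) $B$ is supported by $J\cup T$.** By Lemma 3.2(2) it suffices to show that $P(B)\subseteq J\cup T$. Suppose that $b\in P(B)\setminus(J\cup T)$.

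Since $C$ is supported by $J$, some $\Gamma$-path leads from a state of $B$ to a state that avoids $T\cup\{b\}$. The end vertices of this path avoid $T$. Swapping $T$ with fresh atoms therefore gives a $\Gamma_T$-path with the same end vertices. So $B$ contains a state whose vertex avoids $T\cup\{b\}$.

From this state we reach a $(T\cup\{b\})$-sink $B'\subseteq B$. Since $P(B')\supseteq P(B)$, this contradicts the maximality of $m$.

**(2) Three copies.** Fix $s\in B$ and pairwise disjoint copies $T_1,T_2,T_3$ of $T$ outside $J\cup T\cup\operatorname{supp}(s)$. Swapping $T$ with $T_i$ turns $B$ into a $T_i$-sink $B_i$, and $s$ into a state $s_i\in B_i$.

The three states $s_i$ lie over the vertex of $s$. Each $s_i$ avoids $T_j$ for $j\ne i$ and contains $m>0$ atoms of $T_i$, so the states are distinct. By (1), the involution exchanging $T_j$ and $T_k$ exchanges $B_j$ with $B_k$. It also exchanges $s_j$ with $s_k$.

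**(3) For distinct $i,j,k$, some path leads from $(s_i,s_j)$ to $(s_k,s_j)$.** First follow a $\Gamma$-path from $s_i$ to $s_k$ that avoids $T_j$. It exists by Lemma 3.2(3), and it keeps the second state in $B_j$.

Next follow a path avoiding $T_j\cup T_k$ that takes the second state into a $(T_j\cup T_k)$-sink $B'\subseteq B_j$. The set $P(B')$ contains $m$ atoms of $T_j$, so by maximality it contains none of $T_k$. We have thus reached a pair $(s',t)$ where $s'\in B_k$ avoids $T_j$ and $t\in B_j$ avoids $T_k$.

Let $\tau$ exchange $T_j$ and $T_k$. Then $\tau t$ lies in $B_k$, avoids $T_j$, and lies over the same vertex as $s'$. By Lemma 3.4(2), some $\Gamma_{T_k}$-path merges $s'$ and $\tau t$. We extend it to a $\Gamma_{T_k}$-path $f$ that sends both states to $s_k$.

By Lemma 3.2(3), applied in $X_2$, we may assume that $f$ also avoids $T_j$. Then $\tau f=f$, and so $t\cdot f=\tau(\tau t\cdot f)=\tau s_k=s_j$. This proves (3).

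**(4) Conclusion.** Applying (3) three times, with either entry as the moving one, gives
$$(s_1,s_2)\to(s_3,s_2)\to(s_3,s_1)\to(s_2,s_1).$$
This contradicts Lemma 3.4(3). Hence $m=0$, so all states of every $T$-sink avoid $T$.

Now take two states as in the proposition. Follow a $\Gamma_T$-path that leads the first into a $T$-sink, and then one that does the same for the second. Both resulting states lie in $C$ and avoid $T$. By Lemma 3.2(3) they lie in the same $\Gamma_T$-component, and Lemma 3.4(2) merges them. ∎

### Proof of Theorem 3.7

Put $p_j=(s_j\cdot W_j^x,\ s_j\cdot W_j^y)\in X_2$, so that $p_j=p_{j+1}\cdot r_j$. Suppose that the two entries of $p_0$ differ. Then the entries of every $p_j$ differ, and $x\neq y$.

**(1) A component of pairs.** By Lemma 3.2(1), the states $p_n,\dots,p_0$ visit at most $N_2$ different $E$-components, each during an interval of indices. For each such component $D$, the set $P(D)\cap S_j$ changes at most $\kappa$ times as $j$ grows.

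By the choice of $n$, there are indices $a,b$ with $b-a\ge N_1+2$ and a component $D$ such that, for $a\le j\le b$, we have $p_j\in D$ and the set $I=P(D)\cap S_j$ is independent of $j$. Put $T=P(D)\setminus I$. Then $T\cap S_b=\emptyset$, and $I\cup T$ supports $D$ and $E(D)$.

No pair in $D$ has equal entries, because such a pair cannot reach $p_a$.

**(2) The set $\Gamma$.** Let $\Gamma$ consist of all edges that are $\equiv_I$-equivalent to an edge of $E(D)$ avoiding $T$. Condition (R) for $D$ shows that $E(D)$ is a union of $\equiv_{I\cup T}$-classes. Hence
$$\text{every edge of }\Gamma\text{ that avoids }T\text{ lies in }E(D).\tag{$*$}$$

The path $r_a$ leads from $p_{a+1}$ to $p_a$, so its edges lie in $E(D)$. Those supported by $S_{a+1}$ avoid $T$. Since $I\subseteq S_a$, assumption (b) shows that all edges of $W^x_{a+1}$ and $W^y_{a+1}$ lie in $\Gamma$.

**(3) A component of states.** The states $s_{a+1},\dots,s_{b-1}$ lie along a $\Gamma$-path, and there are more than $N_1$ of them. Since $|I|\le\kappa$, Lemma 3.2(1) gives an index $j$ with $a<j\le b-2$ such that $s_j$ and $s_{j+1}$ lie in the same $\Gamma$-component $C$.

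This component is supported by $J=I\cup\operatorname{supp}(s_j)$, and $J\subseteq S_j$ by (a). By (R), the set $E(C)$ is a union of $\equiv_J$-classes. It contains the edges of $l_j$, and hence by (b) all edges of $W^x_{j+1}$ and $W^y_{j+1}$. By Lemma 3.4(1), the runs from $s_{j+1}$ along these two paths stay in $C$.

**(4) The contradiction.** One of $x,y$ is nonempty, so by (b) the path $r_{j+1}$ contains an edge supported by $S_{j+2}\subseteq S_b$. Let $p$ be the pair reached just before this edge on the way from $p_{j+2}$ to $p_{j+1}$.

Then $p\in D$, both entries of $p$ lie in $C$, and its vertex avoids $T$. Moreover $T\cap J=\emptyset$. By Proposition 3.5, some $\Gamma$-path $f$ avoiding $T$ merges the two entries. By $(*)$ and Lemma 3.4(1), we have $p\cdot f\in D$. This contradicts (1). ∎

### Proof of Lemma 4.2

Each of the finitely many orbits of words of length at most $d$ is definable by naming every position, and is accepted by an automaton. So fix a skeleton $\sigma\in O$ of a longer word. It determines the value of $S$ at every call. We represent an occurrence of an edge by its first position.

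**(1)** We follow the procedure for $\sigma$. For each mark we construct a formula $\mu(x)$ that defines its position.

Each position of a marked edge is then defined by a formula $\nu(x)$ that takes at most $d$ successor steps from the mark. For an atom of $S$ located at such a position, the property of carrying this atom is $\exists y\,(x\sim y\wedge\nu(y))$.

Consequently, the $S$-type of the edge at $x$ is expressible with two variables:

- coarse types need only labels, comparisons of adjacent positions, and these atom tests;
- exact types also need comparisons at distance at most $d$, which use the predicates $+k$;
- for $d=0$ no successor is needed at all.

Lying between two earlier marks is expressible as well. If $\varphi(x)$ states that $x$ lies in the current interval and starts an edge of a given type, then $\varphi(x)\wedge\neg\exists y\,(y<x\wedge\varphi(y))$ defines the first occurrence of that type. The last occurrence is symmetric.

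For every call we now assert that exactly the recorded types occur in its interval, and that its marks have the recorded order and labels. We also assert that all positions located so far have the recorded equalities of atoms, using sentences $\exists x\exists y\,(\nu(x)\wedge\nu'(y)\wedge x\sim y)$ and their negations. The conjunction of these sentences defines $K$.

**(2)** A word lies in $K$ iff one can select occurrences for the recorded edges, in the order prescribed by $\sigma$, such that:

- the selected edges equal the recorded ones up to a common renaming;
- for every call of positive depth, each edge in its interval is either one of its marks, or is $\equiv_S$-equivalent to one of its marks on the left and to one on the right.

Indeed, each call lists at most two edges per class, so the second condition forces them to be the first and last occurrences. The first condition is quantifier-free in the selected positions, and the second is universal. For $d=0$, neither uses the successor.

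**(3)** An automaton guesses the renaming of $\sigma$ in its initial state and guesses the selected occurrences while reading. It stores the last $d$ letters in order to check both conditions.

Up to renaming, we can enumerate all trees of the appropriate shape whose calls list at most two edges per class. A tree that is not a skeleton yields an automaton with empty language, and can be discarded. ∎

### Proof of Theorem 4.3

Let $u,v$ be words of length greater than $d$ with the same skeleton of depth $n+1$. Their paths consist of the same marked edges, separated by corresponding leaves. Corresponding leaves have the same end vertices, and the atoms of these vertices belong to $S$ when the leaf is called.

*Clean* each leaf of $u$ as follows: keep the atoms that belong to $S$ when the leaf is called, and rename all others injectively to *dummy* atoms. The dummies occur neither in $u,v$ nor in any other cleaned leaf. Let $u^\circ$ be the resulting path.

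Starting from either $u$ or $v$, replace the leaves one at a time, from left to right, by those of $u^\circ$. We show that no replacement changes the final state in $X_1$.

Consider the replacement of a leaf $x$ by $y$. For $0\le j\le n$, let $W^x_j$ be the current interval of the call of depth $n-j$ that contains this leaf. This defines the paths $l_j$ and $r_j$. Let $S_j'$ be the value of $S$ at the start of that call, and let $S_j$ be $S'_j$ together with the dummies to the left of its interval. The sets $S_j$ increase with $j$.

*Condition (a).* Everything to the left of $W_j^x$ is a marked edge or a cleaned leaf that was processed earlier. So all its atoms lie in $S_j$. This part includes the first edge of the path, which is marked by the initial call. Hence $S_j$ supports $s_j$.

*Condition (b).* Every edge $z$ of $W^x_{j+1}$ or $W^y_{j+1}$ is $S_j'$-conjugate to an edge in the corresponding interval of $u$ or $v$. That interval lies between two consecutive marks of the call on $W_j^x$. So $z$ is $\equiv_{S_j'}$-equivalent to a mark in $l_j$ and to a mark in $r_j$, and both marks are supported by $S'_{j+1}$. Neither $z$ nor these marks contain dummies from the left of $W_j^x$. The equivalences therefore also hold for $S_j$.

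By Theorem 3.7, the replacement preserves the final state. Hence $u$ and $v$ both lead to the same state $(q,w)\in X_1$ as $u^\circ$, and $e_A(u)=q\cdot w=e_A(v)$. The dual statement follows from fact (3) of Section 2. ∎

### Proof of Proposition 5.1

Let $L$ be defined by a sentence of quantifier rank $r$. Put $A=A_L$ and $d=d_A\ge1$. By Lemmas 2.3 and 3.3, condition (D) holds. So Theorem 3.7 is available for *exact* types.

A *block* of a word is a maximal interval of positions carrying the same atom. To *recolour* a block is to replace its atom by a different atom that is not carried by a neighbouring position.

Let $\mathrm{tp}_0(i)$ be the label of position $i$. Let $\mathrm{tp}_{k+1}(i)$ consist of $\mathrm{tp}_k(i)$ and the set of all pairs $(\rho(i,j),\mathrm{tp}_k(j))$ with $j\ne i$. Here $\rho(i,j)$ records the order of $i$ and $j$, whether they are adjacent, and whether they carry the same atom.

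By induction on $k$, the truth at $i$ of a two-variable formula of rank at most $k$ depends only on $\mathrm{tp}_k(i)$. Call $\mathrm{tp}_r(i)$ the *colour* of $i$. Membership in $L$ depends only on the set of colours in a word. Let $t$ be the number of possible colours, which depends only on $r$ and $\Lambda$.

**Lemma A.1.** *Let $u'$ arise from $u$ by recolouring a block $K$ from $a$ to $a'$. Let $\mathrm{Left}(b)$ and $\mathrm{Right}(b)$ be the sets of colours, in $u$, of the positions with atom $b$ to the left and to the right of $K$. Suppose that*
$$\mathrm{Left}(a)=\mathrm{Left}(a'),\qquad \mathrm{Right}(a)=\mathrm{Right}(a'),$$
*and that all colours in $K$ belong to $\mathrm{Left}(a)\cap\mathrm{Right}(a)$. Then $u\in L$ iff $u'\in L$.*

*Proof.* We show by induction on $k\le r$ that $\mathrm{tp}_k$ is the same in both words. The value $\rho(i,j)$ changes only if one of the two positions is in $K$ and the other is outside $K$ and carries $a$ or $a'$. Such positions are never adjacent.

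If $i\in K$, the positions outside $K$ with atoms $a$ and $a'$ exchange their roles. On each side they contribute the same types, so $\mathrm{tp}_{k+1}(i)$ is unchanged.

Suppose that $i$ lies to the left of $K$ and carries $a$ or $a'$. Every colour in $K$ also occurs to the right of $K$, both with atom $a$ and with atom $a'$. So $K$ contributes no additional pair in either word. The case where $i$ lies to the right is symmetric. ∎

Now let $J,\Gamma,C$ be as in (R) for coarse types. A $\Gamma$-path *runs in $C$* if it leads from some state of $C$ into $C$. This property is invariant under $\mathrm{Perm}_J$.

**Lemma A.2.** *Let $w$ run in $C$. Let $w'$ arise by recolouring a block of $[w]$ from $a\notin J$ to $a'\notin J$, where the block meets neither the first $d$ nor the last $d$ positions. Then $w'$ runs in $C$.*

*Proof.* Corresponding edges of $w$ and $w'$ have the same coarse $J$-type. So $w'$ is a $\Gamma$-path, and it has the same end vertices as $w$.

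**(1) Two test paths.** Fix $s\in C$, with vertex $v$, and put $J'=J\cup\operatorname{supp}(s)$. Let $Z=(\operatorname{supp}(w)\cup\{a'\})\setminus J$. Choose a finite set $U$ of atoms outside $J'$ with $|U|\ge|Z|$ and $|U|>2^{4t+1}$.

An *instance* is a path $\pi w$ where $\pi\in\mathrm{Perm}_J$ maps $Z$ into $U$. Its *recoloured version* is $\pi w'$. There are finitely many instances, and each runs in $C$. So some $\Gamma$-path $F$ with $s\cdot F=s$ contains all of them as subpaths.

Choose $\pi_0,\dots,\pi_n\in\mathrm{Perm}_{J'}$ such that the sets $Z_j=\pi_j((\operatorname{supp}(F)\cup U)\setminus J')$ are pairwise disjoint. Put $F_j=\pi_jF$, $U_j=\pi_jU$ and $G_j=F_j^{8t}$. The path $F_j$ contains all instances over $U_j$. Let
$$X=G_0\cdots G_{n-1}\,F_n\,G_{n-1}\cdots G_0,$$
and let $X'$ arise from $X$ by recolouring one instance in $F_n$. Both are $\Gamma$-paths, and $s\cdot X=s$.

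It suffices to show that $q\cdot[X]=q\cdot[X']$ for each entry $q\in Q$ of $s$. Indeed, the first letters of the edges of $F^d$ begin with $v$, so this gives $s\cdot X'F^d=s\cdot XF^d=s$. A $J$-conjugate of $w'$ then runs in $C$, and hence so does $w'$.

Suppose instead that $q\cdot[X]\ne q\cdot[X']$. By minimality there are words $\alpha,\beta$ with $q_0\cdot\alpha=q$ such that exactly one of $\alpha[X]\beta$ and $\alpha[X']\beta$ lies in $L$.

**(2) Unnoticed changes.** We treat the $2n$ factors $G_j$ one after another. In each we recolour one instance, the same in both current words, without changing the membership of either word in $L$.

Assign to each of the $8t$ copies of $F_j$ in the factor the first positions of its edges. Call a copy *bad* for $b\in U_j$ if, in one of the two words, it contains the first or the last position that has atom $b$ and some given colour. Each atom has at most $4t$ bad copies. So some copy is not bad for at least half of the atoms of $U_j$, that is, for more than $2^{4t}$ atoms.

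For each of these atoms, record in both words the colours with which it occurs to the left and to the right of this copy. There are at most $2^{4t}$ possible records, so two distinct atoms $b,b'$ have the same record.

The copy contains an instance $\pi w$ with $\pi(a)=b$ and $\pi(a')=b'$, and the block to be recoloured lies among the positions assigned to the copy. Every colour of $b$ or $b'$ inside the copy also occurs with the same atom on both sides of the copy. Hence Lemma A.1 applies to both words.

**(3) Absorption.** Let $l_j$ and $r_j$ be the modified left and right factors $G_j$. Let $x$ and $y$ be the central factors of $X$ and $X'$. Put $s_0=(q,v)$ and $S_j=J'\cup Z_0\cup\dots\cup Z_{j-1}$. Condition (a) of Theorem 3.7 is immediate.

Every edge of $W_{j+1}^x$ or $W_{j+1}^y$ belongs to some $F_i$, or to a recoloured instance over $U_i$, with $i>j$. Both $l_j$ and $r_j$ contain an unmodified copy of $F_j$ and a recoloured instance over $U_j$. So both contain an $S_j$-conjugate of this edge, supported by $S_{j+1}$. This is condition (b) for exact types.

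By Theorem 3.7, the two modified paths lead $s_0$ to the same state. The two modified words therefore agree on membership in $L$, which contradicts (2). ∎

We can now verify (R). Let $z\in E(C)$, and let $z'$ have the same coarse $J$-type as $z$. Since $C$ is supported by $J$, it contains a state avoiding $\operatorname{supp}(z)\setminus J$. Choose a $\Gamma$-path $w$ that leads from this state through the edge $z$ back to this state. Since $E(C)$ is supported by $J$, we may assume that the atoms of $z'$ outside $J$ do not occur in $w$.

Consider the blocks of $[w]$ that meet the chosen occurrence of $z$ and whose atoms lie outside $J$. By the choice of the end state, none of them meets the first or the last $d$ positions. Recolour them one at a time with the corresponding atoms of $z'$. Each step is a valid recolouring, because the new atoms are fresh for $w$ and adjacent blocks of $z'$ carry different atoms.

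By Lemma A.2 the resulting path runs in $C$, and it contains $z'$. Hence $z'\in E(C)$. ∎
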